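\documentclass{amsart}
\usepackage{amssymb}

\title{Non-Crossing Tableaux for Positroid Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\init}{\mathrm{in}}

\begin{document}

\begin{abstract}
Non-crossing tableaux label a basis of the coordinate ring of a Schubert variety in the Grassmannian. We extend this basis to all positroid varieties, and find how many columns must be inspected at once to recognize its elements. In $\Gr(3,n)$ two columns suffice, which gives quadratic Gr\"obner bases. For conditions of rank at most $\rho$ on intervals, $\rho+1$ columns suffice, and for $\rho\ge2$ no basis of Pl\"ucker monomials does better in general. In particular, positroid varieties do not have Gr\"obner bases of bounded degree in the Pl\"ucker coordinates, whatever term orders are used.
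\end{abstract}

\maketitle

\section{Introduction}

In 1943 Hodge \cite{H} found a basis for the coordinate ring of the Grassmannian $\Gr(k,n)$, and of each Schubert variety in it. The basis consists of products of Pl\"ucker coordinates labeled by semistandard tableaux. Whether a tableau is semistandard can be decided by looking at two columns at a time.

Pylyavskyy \cite{P} read this condition on two columns as a {\it non-nesting} condition, and replaced it by a {\it non-crossing} one. He proved that Non-Crossing Tableaux also label bases, for Specht modules, for the Grassmannian and for its Schubert varieties. Petersen, Pylyavskyy and Speyer \cite{PPS} extended the theory to flag varieties and obtained it from a regular triangulation of the Gelfand--Tsetlin polytope, hence from a quadratic Gr\"obner basis; see also Santos, Stump and Welker \cite{SSW}. Feigin and Li \cite{FL} recently used the same basis to study specializations of the frozen Pl\"ucker coordinates.

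Positroid varieties \cite{Po,KLS} generalize Schubert varieties by allowing rank conditions on all cyclic intervals. Knutson, Lam and Speyer \cite{KLS2} determined their Hodge degenerations. Almousa, Gao and Huang \cite{AGH} described the standard monomials and a Gr\"obner basis explicitly. Chang, Enugandla and Hlavinka \cite{CEH} showed that positroid varieties degenerate to unions of toric varieties, given by faces of the Gelfand--Tsetlin polytope. In this non-nesting theory two columns are no longer enough: the Gr\"obner basis of \cite{AGH} has a cubic element already in $\Gr(3,5)$.

We develop the non-crossing theory for positroid varieties. That there is a non-crossing basis (Theorem \ref{basis}) follows rather quickly from \cite{AGH} and \cite{PPS}. Our main results concern the number of columns needed to recognize it. Call a set of Pl\"ucker monomials of degree at most $\delta$ a {\it rule of degree $\delta$} for a variety if the monomials divisible by none of them form a basis of its coordinate ring. A Gr\"obner basis of degree at most $\delta$ gives such a rule, but a rule need not come from a term order.

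For $2\le k\le n-k$ we show that the non-crossing Gr\"obner bases of the positroid varieties in $\Gr(k,n)$ have maximal degree exactly
$$D(k,n)=\max\bigl\{2,\ \min\bigl(k-1,\lceil (n-k)/2\rceil\bigr)\bigr\},$$
and that no other refinement of the Gelfand--Tsetlin degeneration achieves less (Theorem \ref{degree}). Thus every positroid variety in $\Gr(3,n)$ has a squarefree quadratic initial ideal.

One would most like every positroid variety to have a rule of degree $2$, perhaps depending on the variety. We prove that this is false, and that it stays false with any constant in place of $2$. If a variety is defined by conditions of rank at most $\rho\ge 2$ on ordinary intervals, the non-crossing rule has degree $\rho+1$. For each $\rho\ge2$, some such variety has no rule of degree $\rho$ at all (Theorem \ref{optimal}). The obstruction lies in the multigraded Hilbert function, and we detect it with a method from multiparty communication complexity.

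Section \ref{sec:basis} recalls the two known theories and constructs the basis. Section \ref{sec:gb} determines the degree of the Gr\"obner basis. Section \ref{sec:rules} treats arbitrary rules, and Section \ref{sec:end} lists what remains open. We work over $\C$.

\section{Standard and Non-Crossing Monomials on Positroid Varieties}\label{sec:basis}

\subsection{Background on Non-Crossing Tableaux}

A {\it column} is a $k$-subset $I=\{I_1<\dots<I_k\}$ of $[n]$, and $I_r$ is its entry in {\it row} $r$. A {\it tableau} $T$ is a finite multiset of columns. It labels the monomial $P_T=\prod_{I\in T}P_I$ in the polynomial ring $\C[P]$ on the Pl\"ucker variables. The {\it content} of $T$ is the vector in $\mathbb N^n$ counting how often each entry occurs. We call $T$ {\it semistandard} if its columns are totally ordered entrywise.

Two columns $I,J$ {\it cross} if, possibly after exchanging them, there are rows $x<y$ such that
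$$I_x<J_x<I_y<J_y,\qquad I_t=J_t\ \text{ for }x<t<y.$$
A {\it Non-Crossing Tableau}, or NCT, is a tableau in which no two columns cross. For disjoint columns this is the notion of \cite{P}. For overlapping columns it is the version introduced in \cite{PPS}, as formulated in \cite{SSW}.

Two tableaux belong to the same {\it class} if for each $r$ they have the same multiset of entries in row $r$. Equivalently, for each $t$ they have the same multiset of numbers $|I\cap[t]|$. Sorting the rows shows that each class contains exactly one semistandard tableau. Let $T^\vee$ be the tableau whose columns are the complements of the columns of $T$. By the second description, $T\mapsto T^\vee$ takes classes to classes.

\begin{theorem}\label{pps}
{\rm \cite[Section 8, Remark 2.7]{PPS}, \cite{SSW}}
Each class contains exactly one NCT. There are real numbers $\nu(I)$ such that in every class the NCT is the unique tableau minimizing $\nu(T)=\sum_{I\in T}\nu(I)$. Moreover, $T$ is an NCT if and only if $T^\vee$ is.
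\end{theorem}

The first two statements say that the non-crossing complex is a regular unimodular triangulation of the Gelfand--Tsetlin polytope.

\subsection{Background on Positroid Varieties}

Represent points of $\Gr(k,n)$ by $k\times n$ matrices $X=(x_{r,e})$, and write $X_S$ for the submatrix on a set $S\subset[n]$. A {\it condition} $(S,\rho)$ requires $X_S$ to have rank at most $\rho$. Here $S$ is either an {\it ordinary} interval $[a,b]$, or a {\it wrapped} interval $[n]\setminus[a,b]$ with $1<a\le b<n$. A {\it positroid variety} $\Pi$ is an irreducible subvariety defined by a list of conditions \cite{KLS}. A single condition which can be satisfied defines a cyclically shifted Schubert variety. Let $\mathcal I(\Pi)\subset\C[P]$ be the ideal of $\Pi$, and let $R(\Pi)=\C[P]/\mathcal I(\Pi)$. Both are graded by content.

Taking orthogonal complements, and changing the sign of every other coordinate, identifies $\Gr(k,n)$ with $\Gr(n-k,n)$. This {\it duality} sends $P_T$ to $P_{T^\vee}$. It turns $(S,\rho)$ into $(S^\vee,\rho^\vee)$, where $S^\vee=[n]\setminus S$ and $\rho^\vee=\rho+|S^\vee|-k$.

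\begin{definition}
A {\it chain} of length $\ell$ in $T$ is a sequence of entries $e_1<\dots<e_\ell$ lying in rows $r_1<\dots<r_\ell$; the entries may come from any columns. For $S$ ordinary, $T$ {\it violates} $(S,\rho)$ if it has a chain of length $\rho+1$ with entries in $S$. For $S$ wrapped, $T$ violates $(S,\rho)$ if $T^\vee$ violates $(S^\vee,\rho^\vee)$. Given a list of conditions defining $\Pi$, call $T$ {\it admissible} if it violates none of them.
\end{definition}

Admissibility depends only on the class of $T$.

\begin{theorem}\label{agh}
{\rm \cite[Theorem A]{AGH}}
The monomials $P_T$, for admissible semistandard $T$, form a basis of $R(\Pi)$.
\end{theorem}

In \cite{AGH} this is phrased using {\it generalized antidiagonals}, which are the chains of a semistandard tableau that move weakly left as they go down. The two forms agree. Indeed, if a chain uses the columns numbered $c_1,\dots,c_\ell$, move its $i$-th entry along its row to column $\min(c_1,\dots,c_i)$. The result is a chain moving weakly left, with entries in $[e_1,e_\ell]$.

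\subsection{The Non-Crossing Basis}

Put $\omega(I)=\sum_r rI_r$ and $\omega(T)=\sum_{I\in T}\omega(I)$. Call a term order on $\C[P]$ {\it diagonal} if $P_T\succ P_{T'}$ whenever $T,T'$ have the same content and $\omega(T)>\omega(T')$. These are the orders which refine the Gelfand--Tsetlin degeneration. The {\it non-crossing order} compares monomials by degree, then by $\omega$, then by $\nu$, and then lexicographically. The initial monomial of a polynomial is its largest one.

\begin{theorem}\label{basis}
Let $\Pi$ be a positroid variety. The monomials $P_T$, for admissible NCT $T$, form a basis of $R(\Pi)$. They are exactly the non-initial monomials of $\mathcal I(\Pi)$ in the non-crossing order.
\end{theorem}

A chain of length $\rho+1$ in $[1,b]$ ends in a row $r\ge\rho+1$, so its last column alone violates $([1,b],\rho)$. Hence for a Schubert variety the admissible NCT are those with no vanishing column, and we recover the basis of \cite{P}, in the form of \cite{PPS}. In general the chains are needed. Under the condition $([3,4],1)$ in $\Gr(3,6)$, the non-crossing monomials $P_{124}P_{356}$ and $P_{123}P_{456}$ are nonzero and equal. The first is excluded by the chain $3<4$ in rows $1$ and $3$.

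We deduce the theorem from a lemma. It is a form of the degeneration found in \cite{CEH}, and we include a proof because we need it in terms of chains.

\begin{lemma}\label{diag}
For any diagonal order, $P_T$ is a non-initial monomial of $\mathcal I(\Pi)$ if and only if $T$ is admissible and $P_T$ is the smallest monomial of its class.
\end{lemma}

\begin{proof}
Let $\init_\omega\mathcal I(\Pi)$ be spanned by the parts of highest $\omega$-weight of the content-homogeneous elements of $\mathcal I(\Pi)$. Let $U(\Pi)$ be the space of polynomials whose coefficients sum to zero over each admissible class. It suffices to prove $\init_\omega\mathcal I(\Pi)=U(\Pi)$, since the initial monomials of $U(\Pi)$ are the inadmissible ones and those which are not smallest in their class. By Theorem \ref{agh} the two spaces have equal dimension in each degree, so either inclusion is enough.

Suppose first that $\Pi$ is defined by one condition $(S,\rho)$, possibly vacuous, with $S$ ordinary. Give $x_{r,e}$ the weight $re$. Then the main diagonal is the unique heaviest term of every minor of $X$. So $P_T$, as a polynomial in $X$, is $x^T=\prod_{I\in T}\prod_r x_{r,I_r}$ plus lighter terms. The monomial $x^T$ has weight $\omega(T)$, and it records exactly the class of $T$.

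Take a content-homogeneous element of $\mathcal I(\Pi)$ with highest part $\sum c_TP_T$. As a polynomial $f$ in $X$ it vanishes whenever $X_S$ has rank at most $\rho$. So $f$ lies in the prime ideal generated by the $(\rho+1)$-minors of $X_S$. These minors are a Gr\"obner basis with their main diagonals as initial terms \cite{St}. Now $\sum c_Tx^T$ is either zero or the highest part of $f$, so each of its monomials is divisible by such a diagonal. This divisibility means that the class has a chain of length $\rho+1$ in $S$. Hence $\sum c_TP_T\in U(\Pi)$.

Next let $S$ be wrapped. If $y$ is the indicator vector of $I$, then $\omega(I)=\sum_{j\le i}i\,y_iy_j$. Replacing $y$ by $1-y$ changes this by an affine function of $y$. Thus $\omega(T^\vee)-\omega(T)$ depends only on the content, and duality reduces us to the previous case.

Finally, let the conditions in the list define $\Pi_1,\Pi_2,\dots$. Then $\init_\omega\mathcal I(\Pi)$ contains $\sum_iU(\Pi_i)=U(\Pi)$.
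\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
Degree and $\omega$ are constant on a class. By Theorem \ref{pps}, the smallest monomial of a class in the non-crossing order is therefore the non-crossing one. Apply Lemma \ref{diag}, and recall that non-initial monomials form a basis of the quotient.
\end{proof}

\section{Gr\"obner Basis}\label{sec:gb}

Being an admissible NCT depends only on the set of columns, so the initial ideal in Theorem \ref{basis} is squarefree. By the {\it degree} of a Gr\"obner basis we mean the largest degree of a minimal generator of the initial ideal.

\begin{theorem}\label{degree}
Let $2\le k\le n-k$. In the non-crossing order, every positroid variety in $\Gr(k,n)$ has a Gr\"obner basis of degree at most $D(k,n)$. In every diagonal order, some positroid variety in $\Gr(k,n)$ has a Gr\"obner basis of degree at least $D(k,n)$.
\end{theorem}

The case $k>n-k$ follows by duality. The proof rests on two lemmas, in which we do not assume $k\le n-k$.

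\begin{lemma}\label{few}
Suppose an NCT has a chain of length $\ell$ in $[a,b]$. Then such a chain can be found in at most $\lceil k/2\rceil$ of its columns. It can also be found in at most $\max(1,n-k-1)$ of its columns.
\end{lemma}

\begin{proof}
Group the rows into pairs $\{1,2\},\{3,4\},\dots$. Suppose the chain uses both rows $r,r+1$ of a pair, with entries $A_r<B_{r+1}$ from columns $A,B$. Since $A$ and $B$ do not cross, we have $B_r\ge A_r$ or $A_{r+1}\le B_{r+1}$. So one of the two columns has both its entries in these rows inside $[A_r,B_{r+1}]$, and we may use those instead. Now each group of rows needs only one column, which proves the first bound.

For the second bound, record a chain $e_1<\dots<e_L$, in rows $r_1<\dots<r_L$, together with columns $C^1,\dots,C^L$ from which its entries are taken. Call $i$ a {\it switch} if $C^i\ne C^{i+1}$. Call a switch a {\it contact} if $r_{i+1}=r_i+1$ and $e_{i+1}=e_i+1$. Among recorded chains in $[a,b]$ of length at least $\ell$, take one with the fewest switches, subject to this the longest, and subject to this one with the fewest contacts. We may assume there is a switch. The switches cut the chain into {\it runs}. Each run occupies consecutive rows, since a skipped entry of its column could be inserted.

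We claim there are no contacts. Suppose a run in column $A$ ends in row $r$, and after a contact a run in column $B$ begins in row $r+1$. If $A$ and $B$ agreed in all rows of one of these runs, we could remove a switch. So there is a last row $x$ of the first run, and a first row $y$ of the second, in which $A$ and $B$ differ. They agree in the rows strictly between $x$ and $y$.

We can therefore move the switch between any two consecutive rows of $[x,y]$, without changing the entries or the other switches. By minimality all these positions are contacts. Hence the entries of the chain in rows $x,\dots,y$ are consecutive integers. This gives $B_x\le B_{x+1}-1=A_x$ and $A_y\ge A_{y-1}+1=B_y$. So $B_x<A_x<B_y<A_y$, and the columns cross. The claim follows.

Thus every switch skips a row or a value, and the number of switches is at most
\begin{equation}\label{switch}
(r_L-r_1-L+1)+(b-a-L+1).
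\end{equation}
No single column has $L$ entries in $[a,b]$, and an entry in row $t$ lies between $t$ and $t+n-k$. Looking at rows $r_L-L+1,\dots,r_L$ of $C^L$, we get $r_L-L+1\le a-1$. Looking at rows $r_1,\dots,r_1+L-1$ of $C^1$, we get $r_1+L-1+n-k\ge b+1$. With these two inequalities, \eqref{switch} is at most $n-k-2$. So the chain uses at most $n-k-1$ columns.
\end{proof}

\begin{lemma}\label{many}
Let $2\le q\le\min(\lceil k/2\rceil,n-k-1)$, and let $\Pi$ be defined by the condition $([q+1,2q],q-1)$. In every diagonal order, the initial ideal of $\mathcal I(\Pi)$ has a minimal generator of degree $q$.
\end{lemma}

\begin{proof}
Put $c=n-k$, and consider the class of the tableau with columns
$$[1,2j-2]\cup\{q+j\}\cup[c+2j,n],\qquad j=1,\dots,q.$$
Call $e-r$ the {\it offset} of an entry $e$ in row $r$. The $q$ {\it middle} entries $q+j$ lie in rows $2j-1$ and have distinct offsets $q+1-j$, strictly between $0$ and $c$. Every other entry either has offset $0$ and is less than $2q$, or has offset $c$ and is greater than $q+1$.

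A chain of length $q$ in $[q+1,2q]$ uses all values of this interval, so its offsets weakly decrease. It cannot start with offset $c$ or end with offset $0$. Hence the middle entries form the only such chain. Their offsets strictly decrease, while offsets weakly increase down a column. So in any tableau of this class they lie in $q$ different columns.

Let $P_T$ be the smallest monomial of the class. It is inadmissible. Each proper divisor of it is admissible, and is smallest in its own class. By Lemma \ref{diag}, $P_T$ is a minimal generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
By Theorem \ref{basis}, a minimal generator $P_T$ of degree greater than $2$ is an NCT which violates some condition, while no proper part of it does. If the interval is ordinary, Lemma \ref{few} shows that $T$ has at most $\lceil k/2\rceil$ columns. If it is wrapped, apply Lemma \ref{few} to the NCT $T^\vee$, which gives the bound $q=\min(k-1,\lceil(n-k)/2\rceil)$. Since $\lceil k/2\rceil\le q$, the upper bound follows.

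For $q\le2$ the lower bound is attained by the Grassmannian itself. For $q>2$, apply Lemma \ref{many} in $\Gr(n-k,n)$ and dualize. As we saw in Lemma \ref{diag}, duality takes diagonal orders to diagonal orders.
\end{proof}

\begin{corollary}
The non-crossing Gr\"obner basis has degree at most $2$ for all positroid varieties in $\Gr(k,n)$ if and only if $\min(k,n-k)\le3$ or $(k,n)=(4,8)$. It also has degree at most $2$ for every positroid variety in $\Gr(4,n)$ defined by conditions on ordinary intervals.
\end{corollary}

\begin{proof}
Evaluate $D(k,n)$; the case $\min(k,n-k)\le1$ is trivial. The last statement follows from the first bound of Lemma \ref{few}.
\end{proof}

For example, take the condition $([2,4],2)$ in $\Gr(3,5)$. The cubic element of \cite{AGH} has initial term $P_{124}P_{135}P_{245}$, whose chain $2<3<4$ uses all three columns. The NCT of the same class gives $P_{125}P_{145}P_{234}$, where the chain is a single column.

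\section{Non-Crossing and Arbitrary Rules}\label{sec:rules}

Theorem \ref{degree} leaves open the possibility that some quite different choice of monomials has small degree. The next theorem excludes this.

\begin{theorem}\label{optimal}
Let $\rho\ge2$. Every positroid variety defined by conditions of rank at most $\rho$ on ordinary intervals has a non-crossing Gr\"obner basis of degree at most $\rho+1$. There is such a variety $\Pi$ which has no rule of degree $\rho$. More strongly, no monomial ideal $\mathfrak m\subset\C[P]$ generated in degrees at most $\rho$ satisfies $\dim(\C[P]/\mathfrak m)_W=\dim R(\Pi)_W$ for all contents $W$.
\end{theorem}

The first statement is immediate from Theorem \ref{basis}, since a chain of length at most $\rho+1$ meets at most $\rho+1$ columns. For the rest of this section put $q=\rho+1$ and $n=mq$, and cut $[n]$ into $m$ consecutive {\it blocks} of size $q$. For $q\le k\le m\rho$, let $\Pi_{m,k}\subset\Gr(k,n)$ be defined by requiring each block to have rank at most $\rho$. The $k\times n$ matrices satisfying these conditions form a product $Y$ of determinantal varieties. It is irreducible and contains matrices of rank $k$, so $\Pi_{m,k}$ is a positroid variety. We show that one of the $\Pi_{m,k}$ proves the theorem.

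\subsection{Background on the Box Norm}

Let $f$ be a bounded real function of independent random variables $X_1,\dots,X_q$. Take two independent copies $X_i^0,X_i^1$ of each, and define
$$\|f\|_\square^{2^q}=\E\prod_{\eta\in\{0,1\}^q}f(X_1^{\eta_1},\dots,X_q^{\eta_q}).$$
This norm is multiplicative for products of functions of independent $q$-tuples of variables. If $|g_i|\le1$ and $g_i$ does not depend on $X_i$, then $q$ applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{box}
|\E[f\,g_1\cdots g_q]|\le\|f\|_\square.
\end{equation}

This is the method of Babai, Nisan and Szegedy \cite{BNS} for number-on-the-forehead communication. The idea of applying it to a parity of intersections of sparse random sets comes from the work on set disjointness by Sherstov \cite{Sh} and by Rao and Yehudayoff \cite{RY}. We use only \eqref{box} and multiplicativity.

\subsection{Two Estimates for a Signed Count}

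Fix $d\ge q$. Let $I^1,\dots,I^d$ be random subsets of $[n]$, where each element is put in each set independently with probability $p$. Let $F$ be the number of blocks contained in $I^1\cup\dots\cup I^d$.

Fix a total order on subsets of $[n]$. For a monomial ideal $\mathfrak m$, let $\chi_{\mathfrak m}$ be the indicator of the event
$$|I^1|=\dots=|I^d|=k,\qquad I^1\le\dots\le I^d,\qquad P_{I^1}\cdots P_{I^d}\notin\mathfrak m.$$
We estimate $\E[\chi_{\mathfrak m}(-1)^F]$ twice, once from the Hilbert function and once from the degree of $\mathfrak m$. Put
$$h=\binom{d+q-1}{q},\qquad K=d(d-1)\cdots(d-q+1).$$

\begin{lemma}\label{lower}
For every sufficiently small $p>0$ there are numbers $\kappa\in(0,\rho)$, $\gamma>0$ and
$$\Lambda=1-(2d^q-h)p^q+O(p^{q+1})$$
with the following property. If $k=\lfloor\kappa m\rfloor$ and $\C[P]/\mathfrak m$ has the same multigraded Hilbert function as $R(\Pi_{m,k})$, then
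$$\E[\chi_{\mathfrak m}(-1)^F]=(\gamma+o(1))\,m^{-d^2/2}\Lambda^m\qquad\text{as }m\to\infty.$$
\end{lemma}

\begin{proof}
The Pl\"ucker coordinates generate the $SL_k$-invariants of a $k\times n$ matrix, and $SL_k$ is reductive. Hence $R(\Pi_{m,k})=\C[Y]^{SL_k}$, and its part of degree $d$ is the isotypic component of $\det^d$. Each block contributes to $\C[Y]$ a tensor factor $\bigoplus_{\lambda}S_\lambda(\C^k)\otimes S_\lambda(\C^q)$, summed over $\lambda$ with fewer than $q$ rows \cite[Section 11]{BV}.

The coefficient of $s_{(d^k)}$ in $s_{\lambda^1}\cdots s_{\lambda^m}$ is unchanged when all partitions are conjugated. In $d$ variables $z=(z_1,\dots,z_d)$ we have $s_{(k^d)}(z)=(z_1\cdots z_d)^k$. Define $G_w(z)$, for $w\in\{0,\dots,d\}^q$, by
$$\sum_wG_w(z)\,t^w=\sum_{\lambda\text{ with fewer than }q\text{ rows}}s_{\lambda'}(z)\,s_\lambda(t_1,\dots,t_q).$$
By orthogonality of characters, the part of $R(\Pi_{m,k})$ of degree $d$ and content $w^j$ on the $j$-th block has dimension
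$$\frac1{d!}\int G_{w^1}(z)\cdots G_{w^m}(z)\,(z_1\cdots z_d)^{-k}|\Delta(z)|^2\,dz.$$
Here $\Delta$ is the Vandermonde determinant and $dz$ is the uniform probability measure on the torus $|z_1|=\dots=|z_d|=1$.

Each monomial of degree $d$ outside $\mathfrak m$ corresponds to exactly one tuple with $\chi_{\mathfrak m}=1$. Both its probability and $F$ depend only on the content. Let $\epsilon(w)=-1$ if all entries of $w$ are positive, and $\epsilon(w)=1$ otherwise. Summing over contents gives
\begin{equation}\label{integral}
\E[\chi_{\mathfrak m}(-1)^F]=\frac1{d!}\int L(z)^m(z_1\cdots z_d)^{-k}|\Delta(z)|^2\,dz,
\end{equation}
where
$$L(z)=\sum_w\epsilon(w)\,p^{|w|}(1-p)^{dq-|w|}G_w(z).$$

If we omitted the signs and the restriction on $\lambda$, the dual Cauchy identity would give $L=\prod_a(1-p+pz_a)^q$. The signs and the restriction affect only those $w$ with all entries positive. For $w=(1,\dots,1)$ they replace $s_{(1)}(z)^q$ by $-(s_{(1)}(z)^q-s_{(q)}(z))$. All other such $w$ have $|w|>q$. Therefore
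$$L(z)=\prod_{a=1}^d(1-p+pz_a)^q-p^q\bigl(2s_{(1)}(z)^q-s_{(q)}(z)\bigr)+O(p^{q+1}),$$
where the error is $p^{q+1}$ times a polynomial in $z$ and $p$. Put $\Lambda=L(1,\dots,1)$. It has the stated form, since $s_{(q)}(1,\dots,1)=h$.

It remains to apply Laplace's method. Write $z_a=e^{i\theta_a}$ with $\theta\in[-\pi,\pi]^d$. For small $p$ we have $\log L=pq\sum_a(e^{i\theta_a}-1)+O(p^2)$, uniformly and with three derivatives. Since $L$ is symmetric and has real coefficients,
$$\log L=\log\Lambda+i\kappa\sum_a\theta_a-\tfrac12Q(\theta)+O(|\theta|^3).$$
Here $\kappa=pq+O(p^2)$ is real, and $Q$ is a real quadratic form which is positive definite for small $p$. The same estimate, together with the fact that $|L|$ is even in $\theta$, shows that $|L|\le\Lambda e^{-c|\theta|^2}$ on the whole cube for some $c=c(p)>0$.

Substitute $\theta=u/\sqrt m$ in \eqref{integral}. As $|\kappa m-k|\le1$, dominated convergence gives the lemma with
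\[\gamma=\frac1{d!\,(2\pi)^d}\int_{\mathbb R^d}e^{-Q(u)/2}\prod_{a<b}(u_a-u_b)^2\,du.\qedhere\]
\end{proof}

\begin{lemma}\label{upper}
Fix $0<\tau\le1/(4d^q)$. For positive integers $M,N$ put $p=(\tau/M)^{1/q}$ and $m=MN$. If $\mathfrak m$ is generated in degrees at most $\rho$, then
$$\bigl|\E[\chi_{\mathfrak m}(-1)^F]\bigr|\le\bigl(1-2d^q\tau+4(d^q-K)\tau+2d^{2q}\tau^2+o(1)\bigr)^N,$$
where $o(1)\to0$ as $M\to\infty$, uniformly in $N$, $k$ and $\mathfrak m$.
\end{lemma}

\begin{proof}
Since $\rho\ge2$, the function $\chi_{\mathfrak m}$ is a product of indicators, each depending on at most $q-1$ of the sets $I^a$. This is the only property of $\chi_{\mathfrak m}$ that we use.

Divide the blocks into $N$ groups of $M$ blocks. Consider first one group, and let $F_0$ be its contribution to $F$. For a map $\alpha:[q]\to[d]$ and a block $j$, let $A_{\alpha,j}$ be the indicator that the $i$-th element of block $j$ lies in $I^{\alpha(i)}$ for all $i\in[q]$. Put $Z_\alpha=\sum_jA_{\alpha,j}$, summed over the group, and $Z=\sum_\alpha Z_\alpha$. Then $\E Z_\alpha=Mp^q=\tau$.

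We have $F_0=Z$ whenever $Z\le1$, and therefore
$$|(-1)^{F_0}-(1-2Z)|\le2Z(Z-1).$$
Two different maps on the same block require at least $q+1$ incidences, while different blocks are independent. So $\E Z(Z-1)\le d^{2q}(\tau p+\tau^2)$. For each of the $K$ injective maps $\alpha$ put $V_\alpha=-2(Z_\alpha-\tau)$. We obtain
\begin{equation}\label{split}
(-1)^{F_0}=(1-2K\tau)+\sum_{\alpha\text{ injective}}V_\alpha+\mathcal E,
\end{equation}
where
$$\E|V_\alpha|\le4\tau\le1,\qquad \E|\mathcal E|\le2(d^q-K)\tau+2d^{2q}(\tau p+\tau^2).$$

View $V_\alpha$ as a function of the $q$ independent sets $I^{\alpha(1)},\dots,I^{\alpha(q)}$, restricted to the group. Its box norm $\beta$ does not depend on $\alpha$, and we claim that $\beta\to0$ as $M\to\infty$. Write $A_j^\eta$ for $A_{\alpha,j}$ evaluated on the copies specified by $\eta\in\{0,1\}^q$, and expand
$$(\beta/2)^{2^q}=\E\prod_\eta\sum_j(A_j^\eta-p^q).$$
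A term in which some block is chosen by exactly one $\eta$ has expectation zero. If a block $j$ is chosen by distinct $\eta,\eta'$, and possibly by others, its factor in the expectation has absolute value at most
$$\E(A_j^\eta+p^q)(A_j^{\eta'}+p^q)\le p^{q+1}+3p^{2q}\le4p^{q+1}.$$
So the terms inducing a given set partition of $\{0,1\}^q$ with $b$ parts contribute at most $(4Mp^{q+1})^b=(4\tau p)^b$. The number of set partitions is fixed and $p\to0$, which proves the claim. We may assume $\beta\le1$.

Now multiply the expressions \eqref{split} for all $N$ groups and expand. Consider a term which takes the constant from $n_0$ groups, $\mathcal E$ from $n_1$ groups, and one of the $V_\alpha$ from each of the remaining $n_2$ groups. Some $\alpha$ is taken from at least $n_2/K$ groups. Condition on everything except the restrictions of $I^{\alpha(1)},\dots,I^{\alpha(q)}$ to these groups.

Every factor of $\chi_{\mathfrak m}$ is independent of at least one of these $q$ restrictions. By \eqref{box} and multiplicativity, $\chi_{\mathfrak m}$ times the product of these $V_\alpha$ has conditional expectation at most $\beta^{n_2/K}$ in absolute value. The factors from the other groups are determined by the conditioning, and are mutually independent. Hence the term contributes at most
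$$(1-2K\tau)^{n_0}(\E|\mathcal E|)^{n_1}\beta^{n_2/K}$$
in absolute value. Summing over all terms gives
$$\bigl|\E[\chi_{\mathfrak m}(-1)^F]\bigr|\le\bigl(1-2K\tau+\E|\mathcal E|+K\beta^{1/K}\bigr)^N.$$
The bound on $\E|\mathcal E|$ now gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
We have $h\ge d^q/q!$ and $d^q-K\le\binom q2d^{q-1}$. Take $d>2q(q-1)\,q!$, so that $h>4(d^q-K)$. Then fix $0<\tau\le1/(4d^q)$ so small that
\begin{equation}\label{gap}
h>4(d^q-K)+2d^{2q}\tau.
\end{equation}

Suppose that for every $\Pi_{m,k}$ there is a monomial ideal, generated in degrees at most $\rho$, with the same multigraded Hilbert function. Fix a large $M$ and put $p=(\tau/M)^{1/q}$. Apply Lemmas \ref{lower} and \ref{upper} with $m=MN$ and $k=\lfloor\kappa m\rfloor$; note that $q\le k\le m\rho$ for large $N$. Taking $N$-th roots and letting $N\to\infty$, we get
$$\Lambda^M\le1-2d^q\tau+4(d^q-K)\tau+2d^{2q}\tau^2+o(1).$$
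As $M\to\infty$ the left side tends to $e^{-(2d^q-h)\tau}$, which is at least $1-2d^q\tau+h\tau$. This contradicts \eqref{gap}. So for some $\Pi_{m,k}$ there is no such ideal. In particular this variety has no rule of degree $\rho$.
\end{proof}

\begin{corollary}
For every $\delta$ there is a positroid variety whose ideal in the Pl\"ucker coordinates has no Gr\"obner basis of degree at most $\delta$, in any term order. The same holds for Richardson varieties in complete flag varieties.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{optimal} with $\rho=\max(\delta,2)$. Every positroid variety $\Pi\subset\Gr(k,n)$ is the projection of a Richardson variety \cite{KLS}. In the multihomogeneous coordinate ring of the latter, the coordinates $P_I$ with $|I|=k$ generate $R(\Pi)$. So a rule for the Richardson variety restricts to a rule for $\Pi$ of the same degree.
\end{proof}

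\section{Concluding Remarks}\label{sec:end}

Measured by the rank $\rho$ of conditions on ordinary intervals, the non-crossing rule is optimal among all rules. Measured by $k$ and $n$, we have shown it to be optimal only among diagonal orders. The varieties produced in Section \ref{sec:rules} have very large $k$, and they do not give a matching lower bound.

\begin{question}
Let $\delta(k)$ be the least number such that, for all $n$, every positroid variety in $\Gr(k,n)$ has a rule of degree $\delta(k)$. We know that $\delta(3)=2$, that $\delta(k)\le k-1$ for $k\ge3$, and that $\delta(k)$ is unbounded. How fast does it grow? What is the first $k$ with $\delta(k)>2$?
\end{question}

Our obstruction uses many conditions on disjoint intervals. These are available for Richardson varieties, but not for Schubert varieties.

\begin{question}
Does every Schubert variety in a complete flag variety have a rule of degree $2$?
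\end{question}

\end{document}
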